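\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}


\title[A short proof of equiconvergence]
{A short proof of uniform equiconvergence for 1D Dirac operators
with regular boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Dirac operator
$$
Ly=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\frac{dy}{dx}
+\begin{pmatrix}0&P\\Q&0\end{pmatrix}y,\qquad P,Q\in L^2([0,\pi]),
$$
with regular boundary conditions. Let $S_N$ and $S_N^0$ be the partial
sums of the spectral decompositions of $L$ and of the free operator.
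We give a short self-contained proof that $S_N-S_N^0\to0$ in the
operator norm from $L^2$ to $L^\infty.$ This contains the
equiconvergence theorem of Djakov and Mityagin, and its extension by
Sadovnichaya to all square integrable functions and potentials.
\end{abstract}

\maketitle

\section*{Content}
\begin{enumerate}
\item[Section 1.] Introduction
\item[Section 2.] Preliminaries
\item[Section 3.] Resolvent estimates and localization of the spectrum
\item[Section 4.] Equiconvergence
\item[Section 5.] Point-wise convergence
\item[] References
\end{enumerate}

\section{Introduction}

Since the work of G. D. Birkhoff \cite{Bi08} and J. D. Tamarkin
\cite{Ta28}, eigenfunction expansions have been studied by integrating
the resolvent over expanding contours and comparing the result with a
simpler expansion. First order systems were treated by Birkhoff and
R. E. Langer \cite{BL23}. For the history of equiconvergence theorems
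see A. Minkin \cite{Mi99}.

We consider on $[0,\pi]$ the Dirac operator
\begin{equation}\label{dirac}
Ly=iJy'+vy,\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
v=\begin{pmatrix}0&P\\Q&0\end{pmatrix},\quad P,Q\in L^2,
\end{equation}
and the free operator $L^0y=iJy',$ under the same regular boundary
conditions. Let $S_N$ and $S_N^0$ be the partial sums of their spectral
decompositions, defined in (\ref{SN}) below. P. Djakov and B. Mityagin
\cite{DM12a} showed that these decompositions converge unconditionally
in $L^2.$ In \cite[Theorem 19]{DM12b} they proved that, for
$F=(F_1,F_2)\in L^2,$
\begin{equation}\label{equi}
\|(S_N-S_N^0)F\|_\infty\to0\qquad\text{as}\quad N\to\infty,
\end{equation}
provided that either (a) $F_1$ and $F_2,$ or (b) $P$ and $Q,$ have
Fourier coefficients $(c_k)_{k\in2\mathbb Z}$ with
$$
\sum|c_k|^2\log^\beta(e+|k|)<\infty\qquad\text{for some }\beta>1.
$$
This covers functions of bounded variation. Their proof estimates the
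matrix of $v$ in a Riesz basis of root functions of $L^0,$ which is
built separately for different types of boundary conditions. Conditions
(a) and (b) are transferred to that basis by weighted estimates for the
discrete Hilbert transform.

I. V. Sadovnichaya \cite{Sa15,Sa16} removed (a) and (b). More
generally, for $v\in L^\kappa,$ $\kappa>1,$ and $F\in L^\mu,$ she proved
equiconvergence in $L^\nu$ whenever $1/\kappa+1/\mu-1/\nu\le1,$ except
for $\kappa=\nu=\infty,$ $\mu=1.$ This is the closest earlier work. As
outlined in \cite{Sa15}, her proof has two parts. First, the operators
$S_N-S_N^0$ are shown to be uniformly bounded by means of the explicit
free Green function, Hardy type operators and interpolation. Then
convergence is checked on the root functions of $L.$ This uses their
completeness, a bound for the Green function of $L,$ and the
asymptotics of the eigenvalues from A. M. Savchuk and A. A. Shkalikov
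\cite{SS14}.

We give a direct proof of the following (Theorem~\ref{main}).

\smallskip
{\em For all regular boundary conditions and all $P,Q\in L^2,$
$$
\|S_N-S_N^0\|_{L^2\to L^\infty}\to0\qquad\text{as}\quad N\to\infty.
$$
In particular, (\ref{equi}) holds for every $F\in L^2.$}
\smallskip

We treat only the exponents $\kappa=\mu=2,$ $\nu=\infty$ of
\cite{DM12b}. For these, the convergence in \cite{Sa15} is stated for
each fixed $F,$ while here it is uniform on the unit ball of $L^2.$
Results in operator norms for Hill operators are in \cite{DM13}.

Two observations make the proof short.

(i) For all regular boundary conditions the free Green function is
bounded by $Ce^{-|\Im\lambda|\rho(x,\xi)},$ where $\rho$ satisfies the
triangle inequality. Integrating this bound over the contour reduces
the part of $S_N-S_N^0$ that is linear in $v$ to Hilbert's inequality.

(ii) We approximate the potential instead of the function $F.$ For
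smooth $v$ the relation $Jv=-vJ$ gives a resolvent identity that gains
a factor $1/\lambda.$ This yields both the localization of the spectrum
and the convergence.

As a result we need no bases, completeness theorems, asymptotic
formulas or interpolation, and no division into cases.

Several ingredients are borrowed. The reflection (\ref{U}), the
splitting of $S_N-S_N^0$ into linear and nonlinear parts, and the
inversion of a Neumann series through the square of its ratio come from
\cite{DM12a,DM12b}. The bound (\ref{R0}) for $R_\lambda^0$ appears in
\cite{DM12b} and \cite{SS14}. The idea of estimating the linear part
through the Green function and an inequality of Hardy's type is in
\cite{Sa15,Sa16}. The identity in (ii) is an operator form of the usual
integration by parts, and the approximation is that of the
Riemann--Lebesgue lemma.

Section 2 fixes notation, and Sections 3 and 4 contain the whole proof.
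In Section 5 we deduce the point-wise convergence formulas of
\cite{DM12b}.

\section{Preliminaries}

1. We write $|\cdot|$ for the Euclidean norm of a vector and the
operator norm of a matrix. The symbol $\|\cdot\|$ denotes the $L^2$
norm of a function or the norm of an operator in
$L^2=L^2([0,\pi],\mathbb C^2),$ and $\|\cdot\|_{2\to\infty}$ is the
operator norm from $L^2$ to $L^\infty.$ Constants $C$ depend only on
the boundary conditions, and constants $C_v$ also on $v.$ Throughout,
$$
t=|\Im\lambda|.
$$
Let $V$ be multiplication by $v,$ so that $\|Vf\|\le\|v\|\,\|f\|_\infty.$
\medskip

2. Boundary conditions are {\em regular} if they can be written as
\begin{equation}\label{bc}
\begin{pmatrix}y_1(0)\\y_2(\pi)\end{pmatrix}
=M\begin{pmatrix}y_1(\pi)\\y_2(0)\end{pmatrix},\qquad \det M\ne0.
\end{equation}
In the notation of \cite{DM12b},
$M=-\left(\begin{smallmatrix}b&a\\d&c\end{smallmatrix}\right).$ The
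operators $L^0$ and $L=L^0+V$ have the same domain $D,$ the set of
absolutely continuous $y$ with $y'\in L^2$ that satisfy (\ref{bc}). Put
$R_\lambda^0=(\lambda-L^0)^{-1}$ and $R_\lambda=(\lambda-L)^{-1}.$

Write the eigenvalues of $M,$ which may coincide, as $e^{i\pi\tau_1}$
and $e^{i\pi\tau_2}$ with $|\Re(\tau_1-\tau_2)|\le1.$ Set
$$
\sigma=\tfrac12\Re(\tau_1+\tau_2),\qquad
\Sigma=\{\tau_1,\tau_2\}+2\mathbb Z,\qquad
\Lambda=\{\lambda:\ \dist(\lambda,\Sigma)\ge\tfrac12\}.
$$
For even $N>0$ and $T>0$ let
$\Pi_{NT}=\{\lambda:\ |\Re\lambda-\sigma|<N+1,\ t<T\}.$ As in
\cite{DM12b}, the partial sums are the Riesz projections
\begin{equation}\label{SN}
S_N=\frac1{2\pi i}\int_{\partial\Pi_{NT}}R_\lambda\,d\lambda,\qquad
S_N^0=\frac1{2\pi i}\int_{\partial\Pi_{NT}}R_\lambda^0\,d\lambda .
\end{equation}
We shall see that for large $N$ and $T$ they are well defined and
independent of $T.$

The real parts of the points of $\Sigma$ lie within $1/2$ of
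$\sigma+2\mathbb Z.$ Hence $\partial\Pi_{NT}\subset\Lambda$ for large
$T.$ Put $\Gamma_N=\partial\Pi_{NN}.$ For large $N$ we have
$|\lambda|\ge N/2$ on $\Gamma_N,$ and for every nonincreasing
$\phi\ge0$
\begin{equation}\label{contour}
\int_{\Gamma_N}\phi(t)\,|d\lambda|
=4\int_0^N\phi(t)\,dt+4(N+1)\phi(N)\le12\int_0^N\phi(t)\,dt.
\end{equation}
\medskip

3. Define
$$
\delta(x)=\dist(x,\pi\mathbb Z),\qquad
\rho(x,\xi)=|\delta(x)-\delta(\xi)|.
$$
Then $\rho$ satisfies the triangle inequality, and
$\rho(x,\xi)\le\delta(x-\xi).$ Also, $\rho$ does not change if $x$ is
replaced by $\pi-x,$ or $\xi$ by $\pi-\xi.$ For fixed $x,$ the interval
$[0,\pi]$ splits into at most four intervals on which $\rho(x,\cdot)$
is linear with slope $\pm1.$ Therefore, for measurable $\phi\ge0,$
\begin{equation}\label{four}
\int_0^\pi\phi(\rho(x,\xi))\,d\xi\le4\int_0^\infty\phi(s)\,ds .
\end{equation}

\section{Resolvent estimates and localization of the spectrum}

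\begin{Lemma}\label{green}
The spectrum of $L^0$ is $\Sigma.$ For $\lambda\in\Lambda,$ $f\in L^2$
and $x\in[0,\pi],$
\begin{equation}\label{G}
|(R_\lambda^0f)(x)|\le C\int_0^\pi e^{-t\rho(x,\xi)}|f(\xi)|\,d\xi .
\end{equation}
\end{Lemma}

\begin{proof}
Reflect the first component:
\begin{equation}\label{U}
(Uf)(x)=\begin{pmatrix}f_1(\pi-x)\\f_2(x)\end{pmatrix}.
\end{equation}
With $Y=Uy$ and $g=Uf,$ the problem $(\lambda-L^0)y=f,$ $y\in D,$
becomes
$$
Y'=i\lambda Y-ig,\qquad Y(\pi)=MY(0).
$$
Thus $Y(x)=e^{i\lambda x}Y(0)-i\int_0^xe^{i\lambda(x-\xi)}g(\xi)\,d\xi,$
where
$$
(M-z)Y(0)=-i\int_0^\pi e^{i\lambda(\pi-\xi)}g(\xi)\,d\xi,\qquad
z=e^{i\pi\lambda}.
$$
There is a unique solution exactly when $\lambda\notin\Sigma,$ namely
\begin{equation}\label{Y}
Y(x)=-i(M-z)^{-1}\left[M\int_0^xe^{i\lambda(x-\xi)}g(\xi)\,d\xi
+\int_x^\pi e^{i\lambda(\pi+x-\xi)}g(\xi)\,d\xi\right].
\end{equation}
For $\lambda\in\Lambda$ the point $z$ stays outside fixed neighborhoods
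of the eigenvalues of $M,$ so $|(M-z)^{-1}|\le C/(1+|z|).$ Both
exponentials in (\ref{Y}) have the form $e^{i\lambda s}$ with
$0\le s\le\pi$ and $s\equiv x-\xi\pmod\pi.$ For either sign of
$\Im\lambda,$
$$
\frac{|e^{i\lambda s}|}{1+|e^{i\lambda\pi}|}\le e^{-t\min(s,\pi-s)}
=e^{-t\delta(x-\xi)}\le e^{-t\rho(x,\xi)}.
$$
Hence $|Y(x)|\le C\int_0^\pi e^{-t\rho(x,\xi)}|g(\xi)|\,d\xi.$ Since
$\rho$ is invariant under reflection in each variable, (\ref{G})
follows.
\end{proof}

Formula (\ref{Y}) also shows that $R_\lambda^0$ is continuous in
$\lambda$ in the norm $\|\cdot\|_{2\to\infty}.$ By (\ref{four}),
$\int_0^\pi e^{-2t\rho(x,\xi)}d\xi\le\min(\pi,2/t).$ So (\ref{G}) and
the Cauchy inequality give, for $\lambda\in\Lambda,$
\begin{equation}\label{R0}
\|R_\lambda^0\|_{2\to\infty}\le\frac{C}{(1+t)^{1/2}},\qquad
\|R_\lambda^0VR_\lambda^0\|_{2\to\infty}\le\frac{C\|v\|}{1+t}.
\end{equation}

Call $v$ a {\em test potential} if $P$ and $Q$ belong to $C^1([0,\pi])$
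and vanish at $0$ and $\pi.$ Test potentials are dense, in the $L^2$
norm, among the potentials (\ref{dirac}).

\begin{Lemma}\label{smooth}
If $v$ is a test potential, then
$$
|\lambda|\,\|R_\lambda^0VR_\lambda^0\|_{2\to\infty}\le C_v(1+t)^{-1/2},
\qquad\lambda\in\Lambda .
$$
\end{Lemma}

\begin{proof}
Since $v$ vanishes at the endpoints, $V$ maps $D$ into $D.$ Let $W$ be
multiplication by $iJv'.$ From $Jv=-vJ$ we get $L^0V+VL^0=W$ on $D,$
that is,
$$
2\lambda V=(\lambda-L^0)V+V(\lambda-L^0)+W.
$$
Multiplying by $R_\lambda^0$ on both sides, we obtain
$$
2\lambda\,R_\lambda^0VR_\lambda^0
=VR_\lambda^0+R_\lambda^0V+R_\lambda^0WR_\lambda^0 .
$$
The functions $v$ and $v'$ are bounded, so by (\ref{R0}) each term on
the right has norm at most $C_v(1+t)^{-1/2}$ from $L^2$ to $L^\infty.$
\end{proof}

\begin{Proposition}\label{loc}
For every $L^2$ potential $v,$
\begin{equation}\label{eps}
\varepsilon(\lambda):=(1+t)\|R_\lambda^0VR_\lambda^0\|_{2\to\infty}\to0
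\qquad\text{as}\quad|\lambda|\to\infty,\ \ \lambda\in\Lambda .
\end{equation}
Moreover, for all $\lambda\in\Lambda$ of sufficiently large modulus
$R_\lambda$ exists, and
\begin{equation}\label{rem}
\|R_\lambda-R_\lambda^0-R_\lambda^0VR_\lambda^0\|_{2\to\infty}
\le C_v\,\varepsilon(\lambda)(1+t)^{-3/2}.
\end{equation}
\end{Proposition}

\begin{proof}
For a test potential (\ref{eps}) follows from Lemma~\ref{smooth},
because $t\le|\lambda|.$ As a function of $v,$ $\varepsilon(\lambda)$ is
a seminorm, and it is at most $C\|v\|$ by (\ref{R0}). So (\ref{eps})
extends to all $v$ by density.

Put $X=VR_\lambda^0.$ Then
$$
\|X\|\le C\|v\|(1+t)^{-1/2},\qquad\|X^2\|\le\|v\|\,\varepsilon(\lambda).
$$
For large $|\lambda|$ we have $\|X^2\|\le1/2,$ so
$(I-X)^{-1}=(I+X)(I-X^2)^{-1}$ exists and has norm at most $C_v.$ Since
$\lambda-L=(I-X)(\lambda-L^0)$ on $D,$ it follows that
$$
R_\lambda=R_\lambda^0(I-X)^{-1}
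=R_\lambda^0+R_\lambda^0VR_\lambda^0
+(R_\lambda^0VR_\lambda^0)\,X\,(I-X)^{-1}.
$$
Estimating the three factors of the last term gives (\ref{rem}).
\end{proof}

Thus there is $N_0$ such that neither $L$ nor $L^0$ has spectrum in the
half-planes $t\ge N_0,$ or on $\partial\Pi_{NT}$ for $N,T\ge N_0.$ For
such $N$ and $T$ the projections (\ref{SN}) are well defined and
independent of $T.$ From now on we take $T=N.$

\section{Equiconvergence}

Write $S_N-S_N^0=A_N+B_N,$ where
$$
A_N=\frac1{2\pi i}\int_{\Gamma_N}R_\lambda^0VR_\lambda^0\,d\lambda,\qquad
B_N=\frac1{2\pi i}\int_{\Gamma_N}
(R_\lambda-R_\lambda^0-R_\lambda^0VR_\lambda^0)\,d\lambda .
$$

\begin{Proposition}\label{linear}
For every $L^2$ potential $v$ and every even $N$ with
$\Gamma_N\subset\Lambda,$
$$
\|A_N\|_{2\to\infty}\le C\|v\|.
$$
\end{Proposition}

\begin{proof}
Fix $F\in L^2$ and $x\in[0,\pi].$ Applying (\ref{G}) twice, we get
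$$
|(R_\lambda^0VR_\lambda^0F)(x)|\le C\int_0^\pi\!\!\int_0^\pi
e^{-t[\rho(x,\xi)+\rho(\xi,\eta)]}\,|v(\xi)|\,|F(\eta)|\,d\xi\,d\eta .
$$
Put $s=\rho(x,\xi)$ and $u=\rho(x,\eta).$ The sum in brackets is at
least $s,$ and by the triangle inequality it is at least $u.$ Hence it
is at least $(s+u)/2.$ Integrating over $\Gamma_N$ and using
(\ref{contour}), we obtain
$$
|(A_NF)(x)|\le C\int_0^\pi\!\!\int_0^\pi
\frac{|v(\xi)|\,|F(\eta)|}{s+u}\,d\xi\,d\eta .
$$
It remains to repeat the standard proof of Hilbert's inequality
\cite[Chapter IX]{HLP}. By the Cauchy inequality, the square of the
last integral is at most
$$
\iint|v(\xi)|^2\,\frac{(s/u)^{1/2}}{s+u}\,d\eta\,d\xi\ \cdot
\iint|F(\eta)|^2\,\frac{(u/s)^{1/2}}{s+u}\,d\xi\,d\eta .
$$
By (\ref{four}) and
$\int_0^\infty\frac{(s/u)^{1/2}}{s+u}\,du=\pi,$ the first factor is at
most $4\pi\|v\|^2.$ By symmetry the second is at most $4\pi\|F\|^2.$
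\end{proof}

\begin{Theorem}\label{main}
For all regular boundary conditions and all $P,Q\in L^2([0,\pi]),$
$$
\|S_N-S_N^0\|_{2\to\infty}\to0\qquad\text{as}\quad N\to\infty .
$$
In particular, (\ref{equi}) holds for every
$F\in L^2([0,\pi],\mathbb C^2).$
\end{Theorem}

\begin{proof}
By (\ref{rem}), (\ref{contour}) and (\ref{eps}),
$$
\|B_N\|_{2\to\infty}\le C_v\sup_{\lambda\in\Gamma_N}\varepsilon(\lambda)
\int_0^\infty\frac{dt}{(1+t)^{3/2}}\to0 .
$$
If $v$ is a test potential, then Lemma~\ref{smooth} and (\ref{contour})
give
$$
\|A_N\|_{2\to\infty}\le\frac{C_v}{N}\int_0^N\frac{dt}{(1+t)^{1/2}}\to0 .
$$
Since $A_N$ is linear in $v,$ Proposition~\ref{linear} and the density
of test potentials show that $\|A_N\|_{2\to\infty}\to0$ for every
$L^2$ potential.
\end{proof}

\section{Point-wise convergence}

Theorem~\ref{main} reduces the point-wise behavior of $S_NF$ to that of
an ordinary Fourier series. The next statement and its proof are those
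of \cite[Section 5]{DM12b}, written in matrix form so that all regular
boundary conditions are treated together.

\begin{Corollary}
Let $F$ have bounded variation on $[0,\pi].$ Then $S_NF$ converges at
every point to a function $\tilde F.$ For $0<x<\pi,$
$\tilde F(x)=\frac12[F(x-0)+F(x+0)].$ At the endpoints,
$$
\begin{pmatrix}\tilde F_1(0)\\\tilde F_2(\pi)\end{pmatrix}
=M\begin{pmatrix}\tilde F_1(\pi)\\\tilde F_2(0)\end{pmatrix}
=\frac12\left[\begin{pmatrix}F_1(+0)\\F_2(\pi-0)\end{pmatrix}
+M\begin{pmatrix}F_1(\pi-0)\\F_2(+0)\end{pmatrix}\right].
$$
If $F$ is also continuous and satisfies (\ref{bc}), then $S_NF\to F$
uniformly on $[0,\pi].$
\end{Corollary}

\begin{proof}
By Theorem~\ref{main} we may replace $S_N$ by $S_N^0.$ Choose a matrix
$\tau$ with eigenvalues $\tau_1,\tau_2$ and $e^{i\pi\tau}=M.$ The
substitution $h(x)=e^{-ix\tau}(UF)(x)$ turns $L^0$ into $-i\,d/dx+\tau$
with periodic boundary conditions. On $e^{ikx}\mathbb C^2,$
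$k\in2\mathbb Z,$ this operator acts as the matrix $k+\tau.$ The
eigenvalues of $k+\tau$ lie inside $\Gamma_N$ if $|k|\le N,$ and
outside otherwise. Hence
$$
(US_N^0F)(x)=e^{ix\tau}\sum_{k\in2\mathbb Z,\ |k|\le N}h_ke^{ikx},
$$
where $h_k$ are the Fourier coefficients of $h.$

The function $h$ has bounded variation. By the Dirichlet--Jordan
theorem \cite[Chapter II, \S8]{Zy}, its Fourier sums converge to
$\frac12[h(x-0)+h(x+0)]$ in $(0,\pi)$ and to $\frac12[h(+0)+h(\pi-0)]$
at both endpoints. The convergence is uniform if $h$ is continuous and
$h(0)=h(\pi),$ which holds when $F$ is continuous and satisfies
(\ref{bc}). Multiplying by $e^{ix\tau}$ and applying $U$ gives the
assertions.
\end{proof}

\end{document}
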